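\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\zf}{z_{\mathrm{eff}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\bm{\xi}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Phase reduction and minimum-power entrainment of a limit cycle oscillator driven by a high-frequency force of arbitrary amplitude and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A phase equation with a uniform error bound is proved for a limit cycle oscillator under any periodic force whose antiderivative is bounded and small in mean square. The force need not factor into an envelope and a carrier, and its amplitude divided by the carrier frequency need not be small. For small detuning, we determine the least power with which a bounded high-frequency force entrains the full nonlinear system. It is the Legendre transform of the value of a variational problem for one carrier cycle. The harmonic carrier with an on-off envelope, previously taken to be optimal, is not. At small amplitude the optimum is a clipped sinusoid whose shape changes with the oscillator phase. At large amplitude an asymmetric carrier lowers the power by an unbounded factor for the Stuart-Landau oscillator and the FitzHugh-Nagumo neuron. The largest locking range of an ensemble is found as well.
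\end{abstract}

\maketitle

\section{Introduction}

Many rhythms in physics, chemistry and biology are attracting limit cycles. Their response to a weak stimulus can be described by one variable, the phase \cite{kuramoto,winfree,pikovsky}. This reduction makes stimulus design a tractable variational problem. It has yielded the weak inputs that control the period with the least power \cite{harada,zlotnik}, also under constraints on amplitude and net charge \cite{dasanayake}.

Several extensions go beyond weak forcing. They treat strong but slow inputs \cite{kurebayashi}, trains of strong pulses \cite{klinshov}, and strong inputs described with additional amplitude variables \cite{takata}. High-frequency inputs have also been averaged rigorously to predict the firing of excitable neurons \cite{cerpa}.

The closest work is that of Pyragas and Novi\v{c}enko \cite{pn}. They studied the amplitude-modulated high-frequency (AMHF) force $K\psi(\Omega t)\varphi(\omega t)$ with $\omega\gg\Omega$. Averaging, followed by an expansion in $A=K/\omega$, gave
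\begin{equation}
\dot\vartheta=1+\tfrac12\av{\Phi^2}A^2\zf(\vartheta)\psi^2(\Omega t),
\label{old}
\end{equation}
where $\Phi$ is the zero-mean antiderivative of $\varphi$ and $\zf$ is their effective phase response curve (PRC). They concluded that, under a bound on the force, a harmonic carrier with an on-off envelope entrains with the least power. Novi\v{c}enko and Ratas \cite{nr} used the same equation and carrier to maximize the locking range of an ensemble. Both works require small $A$, and both optimize only within the product form.

Here we remove both restrictions. We prove a phase reduction whose error bound is uniform in the waveform and the carrier frequency (Theorem~\ref{t1}). The uniformity lets us bound the power of \emph{every} admissible force from below, and we construct a stably entraining force that attains the bound asymptotically (Theorem~\ref{t2}). The question matters in neurostimulation, where bursts of charge-balanced pulses are used to reset neural populations and low power is desirable \cite{tass}.

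The subtraction of the integrated force is taken from Ref.~\cite{pn} and from vibrational control, where the shape of the vibration has also been optimized \cite{bellman}. Our other tools are classical: near-identity transformations \cite{sanders}, invariant manifolds \cite{fenichel}, and convex duality for relaxed problems \cite{ekeland}.

Section~\ref{sec2} derives the phase equation and applies it to two examples. Section~\ref{sec3} presents the optimal waveforms, with proofs in the Appendix. Section~\ref{sec4} concludes.

\section{\label{sec2}Phase reduction theory}

Consider
\begin{equation}
\dot{\mathbf x}=\bff(\mathbf x)+\bu(t),\qquad \mathbf x\in\mathbb R^n,
\label{main}
\end{equation}
with $\bff\in C^\infty$ and Jacobian $J=D\bff$. Suppose that the free system has a cycle $\bxi(t)$ of period $T_0=2\pi/\Omega_0$ whose nontrivial Floquet multipliers lie inside the unit circle. The asymptotic phase $\Theta$ is then smooth on the basin of the cycle \cite{guck}, with $\nabla\Theta\cdot\bff=1$ and $\Theta(\bxi(\vartheta))=\vartheta$. The usual PRC $\bz=\nabla\Theta(\bxi)$ obeys $\bz'=-J(\bxi)^T\bz$.

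The force is bounded, measurable and periodic with period $T=2\pi/\Omega$. We write $\Delta=\Omega/\Omega_0-1$ and $\nu=1+\Delta$. Angle brackets denote the average over a period. Put $\mathbf m=\av{\bu}$, and define the periodic functions $\bq$ and $\br$ by
\begin{equation}
\dot\bq=\bu-\mathbf m,\quad \av{\bq}=0,\quad \br(t)=\int_0^t\bq\,dt'.
\end{equation}
We call $\bq$ the \emph{charge}. The relevant sizes are
\begin{gather}
\rho=\max|\br|+|\mathbf m|,\qquad \sigma=\av{|\bq|^2}+\rho,\nonumber\\
E=\sigma(\sigma+|\Delta|)+\rho\av{|\bq|}.
\label{sizes}
\end{gather}
Fix any $R>0$ and any compact neighborhood $\cK$ of the cycle inside its basin. We assume that $|\bq|\le R$ and that $\sigma+|\Delta|$ is small. Since $|\br|\le T\av{|\bq|^2}^{1/2}$, only $\Delta$, $\mathbf m$ and the mean square of $\bq$ have to be small. In this section, constants $C$ and those implied by $O(\cdot)$ depend only on $\bff$, $R$ and $\cK$.

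The variable $\mathbf y=\mathbf x-\bq$ obeys $\dot{\mathbf y}=\bff(\mathbf y+\bq)+\mathbf m$. We do not expand this equation in $\bq$. Instead we separate the linear part by putting
\begin{equation}
\mathbf h(\bv,\mathbf a)=\bff(\bv+\mathbf a)-\bff(\bv)-J(\bv)\mathbf a,
\end{equation}
and we substitute $\mathbf y=\bv+J(\bv)\br(t)$. This gives
\begin{equation*}
\dot\bv+D^2\bff(\br,\dot\bv)=\bff(\bv+J\br+\bq)-J\bq+\mathbf m.
\end{equation*}
Expanding in $\br$ alone, we find $\dot\bv=\bff(\bv)+\mathbf e(t,\bv)$ with
\begin{equation}
\mathbf e=\mathbf h(\bv,\bq)+J^2\br-D^2\bff(\br,\bff)+\mathbf m+O(\rho|\bq|+\rho^2).
\label{pert}
\end{equation}
The remainder is bounded in $C^3$ with respect to $\bv$ on compact sets. Because $\mathbf h=O(|\bq|^2)$ in the same norm, $\int_0^T\|\mathbf e\|_{C^3}dt\le C\sigma$.

Apply Gronwall's inequality to this equation and to its first two variational equations. It shows that on bounded time intervals the flow of $\bv$ is $O(\sigma)$-close to the free flow in $C^2(\cK)$. Also $\bv=\mathbf y$ at multiples of $T$, so the two variables have the same period map.

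Over one period, $\Theta(\bv)$ grows by $T+\Gamma$, where
\begin{equation}
\Gamma=\int_0^T\nabla\Theta(\bv)\cdot\mathbf e(t,\bv)\,dt
\label{gain}
\end{equation}
is $O(\sigma)$ in $C^2$ as a function of $\bv(0)$. Start at $\bv(0)=\bxi(\chi)$ and put $\vartheta=\chi+\nu t$. Then $\bv(t)-\bxi(\vartheta)=O(\sigma+|\Delta|)$, and the same holds for its $\chi$ derivative. Replacing $\bv$ by $\bxi(\vartheta)$ in Eq.~(\ref{gain}) therefore costs $O(E)$ in $C^1$.

Differentiating the adjoint equation gives
\begin{equation*}
\bz''\cdot\br=\bz\cdot[J^2\br-D^2\bff(\br,\bff)].
\end{equation*}
Two integrations by parts give
\begin{equation}
\av{\bz(\vartheta)\cdot(\bu-\mathbf m)}=\nu^2\av{\bz''(\vartheta)\cdot\br}.
\label{parts}
\end{equation}
Hence, on the cycle, $\Gamma=TG(\chi)+O(E)$ in $C^1$, where
\begin{align}
G(\chi)&=\av{\bz(\chi+\nu t)\cdot\bu(t)+g\big(\chi+\nu t,\bq(t)\big)},\label{G}\\
g(\vartheta,\mathbf a)&=\bz(\vartheta)\cdot\mathbf h(\bxi(\vartheta),\mathbf a).\label{g}
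\end{align}
We call $g$ the \emph{nonlinear effective PRC}. By Eq.~(\ref{parts}), the first term of $G$ is $O(\rho)$ in $C^2$, and so $\|G\|_{C^2}\le C\sigma$.

It remains to control the transverse directions. Near the cycle we use the coordinates $\chi=\Theta(\bv)$ and $\bw\in\mathbb R^{n-1}$. Here $\bw$ lists the components of $\bv-\bxi(\chi)$, projected along $\bff(\bxi(\chi))$ onto the plane $\bz(\chi)^\perp$. These planes form an orientable, hence trivial, bundle over the cycle. We take their bases orthonormal in a smoothly varying inner product for which the monodromy matrix is a strict contraction. After subtraction of $T_0$ from the phase, the period map is
\begin{equation*}
(\chi,\bw)\mapsto\big(\chi-T\Delta+\Gamma(\chi,\bw),\ \mathbf F(\chi,\bw)\big).
\end{equation*}
On a fixed thin tube, $\|\partial_\bw\mathbf F\|\le\theta<1$, $|\mathbf F(\chi,0)|\le C\sigma$ and $|\partial_\chi\mathbf F|\le C(\sigma+|\bw|)$.

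A compact, normally attracting invariant manifold of a diffeomorphism survives every sufficiently $C^1$-small perturbation, as a $C^1$-close invariant manifold \cite{fenichel}. Thus there is an invariant $C^1$ graph $\bw=\bm\zeta(\chi)$. The map on it has derivative $1+O(\sigma)$. The invariance equation and its derivative give, in the supremum norm,
\begin{gather*}
\|\bm\zeta\|\le\theta\|\bm\zeta\|+C\sigma,\\
(1-C\sigma)\|\bm\zeta'\|\le\theta\|\bm\zeta'\|+C(\sigma+\|\bm\zeta\|).
\end{gather*}
So $\|\bm\zeta\|_{C^1}\le C\sigma$, and $\Gamma(\chi,\bm\zeta(\chi))-\Gamma(\chi,0)=O(\sigma^2)$ in $C^1$. In the tube, each period multiplies $|\bw-\bm\zeta(\chi)|$ by at most $\theta+C\sigma<1$. A fixed number of periods brings $\cK$ into the tube. We have proved the following.

\begin{theorem}\label{t1}
There are $\sigma_0,C>0$, depending only on $\bff$, $R$ and $\cK$, with the following property. If $|\bq|\le R$ and $\sigma+|\Delta|\le\sigma_0$, the period map of $\mathbf x-\bq$ has an invariant $C^1$ circle within $C\sigma$ of the cycle, which attracts $\cK$ exponentially. On this circle the map is $\chi\mapsto\chi+S(\chi)$, where
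\begin{equation}
\big\|S-T(G-\Delta)\big\|_{C^1}\le CE.
\label{map}
\end{equation}
\end{theorem}

We say that the force \emph{entrains} the oscillator if Eq.~(\ref{main}) has a $T$-periodic solution with $\mathbf x(0)-\bq(0)\in\cK$. Such solutions correspond to the zeros of $S$, and those with $S'<0$ are exponentially stable. The locking interval is therefore $[\min G,\max G]$, with an error $O(E)$ at each end.

For a weak force, the second term in Eq.~(\ref{G}) is negligible and the classical theory results. From now on $\bu=\mathbf b\,u(t)$ with a fixed vector $\mathbf b$. We write $q$, $r$, $m$ and $g(\vartheta,a)$ for the corresponding scalar quantities. The effective PRC of Ref.~\cite{pn} is the leading Taylor coefficient, $g=\frac12\zf(\vartheta)a^2+O(a^3)$.

\subsection{Example I: An amplitude-modulated force}

Let $u=\omega A\psi(\Omega t)\varphi(\omega t)$ with $\omega=N\Omega$ and $N$ an integer. Take $A$ bounded, and $\psi$ piecewise $C^2$ with jumps $[\psi]_i$ at times $t_i$. In this example constants also depend on $\psi$ and $\varphi$. We have
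\begin{equation*}
u=\frac{d(A\psi\Phi)}{dt}-A\Omega\psi'\Phi-A\sum_i[\psi]_i\Phi(\omega t_i)\delta(t-t_i).
\end{equation*}
The antiderivative of the middle term is $O(A/N)$.

If every jump occurs at a zero of $\Phi$, then $q=A\psi\Phi+O(A/N)$ and $\rho=O(A/N)$. Up to $O(A/N)$,
\begin{equation}
G(\chi)=\frac1{T_0}\int_0^{T_0}\!\av{g\big(\chi+\vartheta,A\psi(\Omega_0\vartheta)\Phi\big)}d\vartheta.
\label{Gam}
\end{equation}
For small $A$ this proves the averaged form of Eq.~(\ref{old}), with error $O(A^3+A/N+A^2|\Delta|)$. But $A$ may also be of order one. For a rectangular burst that fills a small fraction $\varepsilon$ of the period, $E=O(\varepsilon^2+\varepsilon|\Delta|+1/N)$, while $G$ is of order $\varepsilon$.

If the jumps occur elsewhere, the first term of Eq.~(\ref{G}) gives, up to $O(A^2+A/N)$,
\begin{equation}
G(\chi)=-\frac AT\sum_i[\psi]_i\Phi(\omega t_i)\,\mathbf b\cdot\bz(\chi+\nu t_i).
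\label{kick}
\end{equation}
These kicks are of first order in $A$ and in general dominate the term kept in Eq.~(\ref{old}). Thus an on-off envelope must be switched at zeros of $\Phi$ for Eq.~(\ref{old}) to apply. The square-wave examples in Sec.~II of Ref.~\cite{pn} do meet this condition.

\subsection{Example II: A Stuart-Landau oscillator}

Take
\begin{equation}
\begin{aligned}
\dot x_1&=x_1(1-x_1^2-x_2^2)-x_2+u,\\
\dot x_2&=x_2(1-x_1^2-x_2^2)+x_1.
\end{aligned}
\label{sl}
\end{equation}
Here $\bxi=(\cos\vartheta,\sin\vartheta)$, $\bz=(-\sin\vartheta,\cos\vartheta)$ and $\mathbf h=(-3a^2\cos\vartheta-a^3,\,-a^2\sin\vartheta)$. So, exactly,
\begin{equation}
g(\vartheta,a)=a^2\sin2\vartheta+a^3\sin\vartheta.
\label{slg}
\end{equation}
A rectangular burst that starts at $t=0$, and is switched at zeros of $\Phi$, gives
\begin{equation*}
G=\varepsilon\left[A^2\av{\Phi^2}\sin2\chi+A^3\av{\Phi^3}\sin\chi\right]+O(\varepsilon^2+N^{-1}).
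\end{equation*}
The second term is odd in the envelope and absent from Eq.~(\ref{old}). It dominates at large $A$ if $\av{\Phi^3}\neq0$.

\section{\label{sec3}The waveform optimization}

We minimize the power $P=\av{u^2}$ needed for entrainment. Let $\omega=N\Omega$. Fix $\bar A$ and $R>\pi\bar A$. A force is \emph{admissible} if $|q|\le R$ and
\begin{equation}
|u|\le I_0=\omega A,\qquad 0<A\le\bar A.
\end{equation}

We must also say what makes a force high-frequency. Divide the period into $N$ cells at the times $t_j=jT/N$. Let $\bar q_j$ be the mean of $q$ on the $j$th cell. We define the \emph{leak}
\begin{equation}
\ell=|m|+\frac1N\sum_{j=0}^{N-1}\big(|\bar q_j|+|q(t_{j+1})-q(t_j)|\big),
\end{equation}
and require $\ell\ll|\Delta|$. The AMHF forces leading to Eq.~(\ref{Gam}) have $\ell=O(A/N)$. The requirement cannot be relaxed to $\ell=O(\Delta)$. Indeed, if $\mathbf b\cdot\bz$ is not constant, a suitable weak low-frequency sinusoid entrains with $\ell=O(\Delta)$ and $P=O(\Delta^2)$.

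Let $\cQ_A$ be the set of $2\pi$-periodic Lipschitz functions $Q$ with $\av{Q}=0$ and $|Q'|\le A$. A \emph{carrier train} is a force with $q(t)=Q_j(\omega t)$ on the $j$th cell, where $Q_j\in\cQ_A$ and $Q_j(0)=0$. Each of its cycles may have a different shape. It is admissible and has zero leak. Every $Q\in\cQ_A$ vanishes somewhere, so after a shift it can serve as a cycle.

The answer is expressed through a problem for one cycle:
\begin{align}
\gamma(\vartheta,Q)&=\av{g(\vartheta,Q(s))}_s,\\
W(\vartheta,\lambda)&=\max_{Q\in\cQ_A}\left[\lambda\gamma(\vartheta,Q)-\av{Q'^2}\right],\label{cell}\\
\cP_A(D)&=\sup_{\lambda\in\mathbb R}\left[\lambda D-\bar W(\lambda)\right],\label{legendre}
\end{align}
where $\bar W$ is the average of $W$ over $\vartheta$.

\begin{theorem}\label{t2}
For every $\epsilon\in(0,1)$ and $M>0$ there is $\delta>0$ such that the following hold whenever $0<|\Delta|\le\delta$ and $A/N\le\delta|\Delta|$.

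(a) If an admissible force with $\ell\le\delta|\Delta|$ and $P\le M\omega^2|\Delta|$ entrains the oscillator, then
\begin{equation*}
P\ge\omega^2\cP_A\big((1-\epsilon)\Delta\big).
\end{equation*}

(b) If $\zf$ is not constant and $\cP_A((1+\epsilon)\Delta)\le M|\Delta|$, then some carrier train with
\begin{equation*}
P\le\omega^2\cP_A\big((1+\epsilon)\Delta\big)
\end{equation*}
produces an exponentially stable entrained solution.
\end{theorem}

Both statements concern the full system (\ref{main}), and $\delta$ does not depend on $A\in(0,\bar A]$. Below we assume that $\zf$ is not constant. We let $P_{\min}$ be the infimum of $P$ over admissible entraining forces with $\ell\le\ell_0$, and we take the limit
\begin{equation}
\Delta\to0,\qquad (\ell_0+A/N)/\Delta\to0.
\label{limit}
\end{equation}

The optimal cycles are found by quadrature.

\begin{proposition}\label{p1}
Every nonzero maximizer in Eq.~(\ref{cell}) has least period $2\pi$ and satisfies
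\begin{equation}
Q'^2=\min\{A^2,\ \mathcal E+\mu Q-\lambda g(\vartheta,Q)\}
\label{first}
\end{equation}
with constants $\mathcal E$ and $\mu$.

For $\kappa=k^2>1$, let $\beta\in(0,\pi/2)$ solve $\beta+\cot\beta=\pi k/2$. Let $Q_\kappa$ be even, with $Q_\kappa(s+\pi)=-Q_\kappa(s)$ and
\begin{equation}
Q_\kappa(s)=\begin{cases}\cos(ks)/(k\sin\beta),&0\le s\le\beta/k,\\ \pi/2-s,&\beta/k\le s\le\pi/2.\end{cases}
\label{clip}
\end{equation}
Then every $Q\in\cQ_1$ satisfies
\begin{equation}
\kappa\av{Q^2}-\av{Q'^2}\le w(\kappa)=\frac{\cot^3\beta}{3(\beta+\cot\beta)},
\label{wirt}
\end{equation}
with equality only for the shifts of $Q_\kappa$.
\end{proposition}

The carrier $Q_\kappa'$ is a clipped sinusoid: it consists of sine arcs joined by flat tops. Its moments are
\begin{equation}
X=\av{Q_\kappa'^2}=\frac{\cot\beta+\beta\csc^2\beta}{2(\beta+\cot\beta)},\quad
Y=\av{Q_\kappa^2}=\frac{X+w}{\kappa}.
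\label{XY}
\end{equation}
It passes from the harmonic wave at $\kappa=1$ to the square wave as $\kappa\to\infty$, where $Y\to\pi^2/12$. These two limiting cases of the inequality are classical. For $\kappa\le1$ we set $Q_\kappa=0$ and $X=Y=w=0$.

We first consider the regime of Refs.~\cite{pn,nr}. Put
\begin{equation}
d_\pm=\pm\frac{\pi^2}{24}\av{\max(\pm\zf,0)}.
\end{equation}

\begin{corollary}\label{c1}
In the limit (\ref{limit}), let $A\to0$ and $\Delta/A^2\to d\ne0$. Suppose that the level sets of $\zf$ have measure zero, as they do for analytic $\bff$. If $d\notin[d_-,d_+]$, entrainment is eventually impossible. If $d_-<d<d_+$, then
\begin{equation}
P_{\min}/I_0^2\to\av{X(\lambda\zf/2)},
\label{small}
\end{equation}
where $\lambda$ solves $\av{\zf\,Y(\lambda\zf/2)}=2d$. The optimal cycle at phase $\vartheta$ is $AQ_\kappa$ with $\kappa=\lambda\zf(\vartheta)/2$. Trains of harmonic cycles need strictly more power, whatever their envelope.
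\end{corollary}

Reference~\cite{pn} optimizes the carrier and the envelope separately, but the bound $|u|\le I_0$ couples them. Where the oscillator is most sensitive, it pays to flatten the carrier against the bound. The values $d_\pm$ are those of a square-wave carrier. They exceed the harmonic values by the factor $\pi^2/6$, and no admissible force goes beyond them.

Next we keep $A$ fixed. Define
\begin{equation}
\Lambda_\pm(A)=\sup_{\vartheta,\ 0\ne Q\in\cQ_A}\frac{\pm\gamma(\vartheta,Q)}{\av{Q'^2}},
\label{Lam}
\end{equation}
where the sign is that of $\Delta$.

\begin{corollary}\label{c2}
Fix $A$. If $\Lambda_\pm(A)>0$, then in the limit (\ref{limit})
\begin{equation}
P_{\min}=\frac{\omega^2|\Delta|}{\Lambda_\pm(A)}\,[1+o(1)].
\label{law}
\end{equation}
Otherwise $P_{\min}/(\omega^2|\Delta|)\to\infty$. Moreover, $\Lambda_\pm(A)>0$ for all large $A$ if and only if $\pm g(\vartheta,a)>0$ for some $\vartheta$ and $a$.
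\end{corollary}

The value (\ref{law}) is approached by one short burst of about $N|\Delta/\gamma(\vartheta,Q)|$ identical cycles, where $(\vartheta,Q)$ nearly attains the supremum (\ref{Lam}).

According to Eq.~(\ref{old}), an oscillator with $\zf>0$ cannot be slowed down. The last part of Corollary~\ref{c2} shows that this rule can fail at finite amplitude. For instance, remove $u$ from Eq.~(\ref{sl}), add the equation $\dot x_3=-x_3+u$, and replace the unit rotation rate by $1+(2+x_1)(x_3^2+x_3^3)$. Then $g=(2+\cos\vartheta)(a^2+a^3)$. Here $\zf>0$ everywhere, yet $\Lambda_-(A)>0$ for large $A$.

The same one-cycle problem solves the ensemble problem of Ref.~\cite{nr}. Let $\bff_\Delta$ be a smooth family with $\bff_0=\bff$ and natural frequencies $\Omega/(1+\Delta)$, for $\Delta$ in a small fixed interval around zero. The \emph{locking width} of a force is the measure of the set of $\Delta$ that it entrains. Define $\bar W_\chi$ like $\bar W$, with $\gamma(\vartheta,Q)$ replaced by $\gamma(\vartheta+\chi,Q)-\gamma(\vartheta,Q)$.

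\begin{theorem}\label{t3}
For small $p+\ell_0+A/N$, the supremum of the locking width over admissible forces with $P\le\omega^2p$ and $\ell\le\ell_0$ is
\begin{equation}
\sup_\chi\ \inf_{\lambda>0}\frac{p+\bar W_\chi(\lambda)}{\lambda}+O\big(p^{3/2}+\ell_0+A/N\big).
\label{width}
\end{equation}
\end{theorem}

\subsection*{Example: Stuart-Landau and FitzHugh-Nagumo oscillators}

Consider first Eq.~(\ref{sl}) at small $A$, where $\zf=2\sin2\vartheta$. The largest value of $d$ that a harmonic carrier reaches is $1/(2\pi)$. The waveform of Ref.~\cite{pn} then has $P=I_0^2/4$. Corollary~\ref{c1} gives instead $d_+=\pi/12$.

To compare the powers at $d=1/(2\pi)$, use the single shape (\ref{clip}) with $\beta=\pi/4$, for which
\begin{equation*}
X=\frac{2+\pi}{4+\pi},\qquad Y=\frac{4\pi^2(10+3\pi)}{3(4+\pi)^3}.
\end{equation*}
Switch it on where $\sin2\vartheta>\cos\theta_0$. Then $d=Y\sin\theta_0/\pi$ and $P/I_0^2=X\theta_0/\pi$, so
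\begin{equation}
\lim\frac{P_{\min}}{I_0^2}\le\frac X\pi\arcsin\frac1{2Y}<0.182.
\end{equation}
The saving exceeds $27\%$, within the regime of Ref.~\cite{pn} itself.

At finite $A$ the saving is unbounded. Suppose that $g=c_2(\vartheta)a^2+c_3(\vartheta)a^3$, as in Eq.~(\ref{slg}). Harmonic and square carriers have $\av{Q^3}=0$. By Wirtinger's inequality $\av{Q^2}\le\av{Q'^2}$, their ratio in Eq.~(\ref{Lam}) is at most $\max(\pm c_2,0)$ at every amplitude. The same inequality, together with scaling and the symmetry $Q\to-Q$, gives
\begin{gather}
\big|\Lambda_\pm(A)-\alpha A\max|c_3|\big|\le\max|c_2|,\label{cubic}\\
\alpha=\sup_{0\ne Q\in\cQ_1}\av{Q^3}/\av{Q'^2}.\nonumber
\end{gather}
To bound $\alpha$ from below, let $Q$ be $\max(s_0-|s|,0)$ on $[-\pi,\pi]$, minus its mean. The carrier is then a biphasic rectangular pulse followed by a pause. One finds $\av{Q'^2}=s_0/\pi$ and $\av{Q^3}=s_0^4(1-s_0/\pi)^2/(4\pi)$. The choice $s_0=3\pi/5$ yields
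\begin{equation}
\alpha\ge27\pi^3/3125>0.267.
\end{equation}
Thus the least power falls like $1/A$, while that of a harmonic carrier does not fall at all.

For Eq.~(\ref{sl}), the phase $\vartheta=\pi/2$ gives $\Lambda_\pm\ge\alpha A$, against $1$ for a harmonic carrier. The phases $\pm\pi/2$ likewise give a locking width of at least $2\alpha Ap\,[1+o(1)]$ as $p\to0$ with $A/N=o(p)$. A harmonic carrier gives at most $2p\,[1+o(1)]$.

Finally, take the FitzHugh-Nagumo neuron
\begin{equation}
\begin{aligned}
\dot x_1&=x_1-x_1^3/3-x_2+I+u,\\
\dot x_2&=\varepsilon_0(x_1+b_0-b_1x_2),
\end{aligned}
\end{equation}
with any parameters that give an exponentially stable cycle. Here $c_2=-z_1\xi_1$ and $c_3=-z_1/3$. The tangent $\bff(\bxi)$ turns once around the cycle and $\bz\cdot\bff=1$, so $\bz$ also turns once and $z_1$ changes sign. Hence the analytic function $\zf=-2z_1\xi_1$ has zeros but does not vanish identically. Both corollaries apply, and Eq.~(\ref{cubic}) again gives an unbounded saving.

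In fact the harmonic carrier is beaten at every $A>0$. At a positive maximum of $\pm c_2$ we have $z_1\neq0$, hence $c_3\ne0$. For $Q=\frac A2(\cos s+\theta\cos2s)$ with $|\theta|\le\frac12$,
\begin{equation*}
\frac{\pm\gamma}{\av{Q'^2}}=\pm\frac{c_2(1+\theta^2)+\frac34c_3A\theta}{1+4\theta^2}.
\end{equation*}
This exceeds $\pm c_2$ for small $\theta$ of the appropriate sign.

\section{\label{sec4}Conclusions}

A force with bounded charge of small mean square acts on the phase through the usual PRC and through a nonlinear response $g$ to the charge. The effective PRC of Pyragas and Novi\v{c}enko is the first Taylor coefficient of $g$. The whole function determines the least entraining power and the largest locking range, and the optimal carriers are clipped and in general asymmetric. These results are asymptotic. They require a small frequency mismatch, and the optimization also requires $A/N$ and the leak to be smaller still. The constants in the error bounds have not been evaluated for particular models.

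\appendix*
\section{Details of the waveform optimization}

Constants may now also depend on $\mathbf b$ and $\bar A$, and in the proof of Theorem~\ref{t2} on $\epsilon$ and $M$. The letter $c$ denotes a small positive constant. Put $\vartheta_j=jT_0/N$ and $\eta=\ell+A/N$. Since $g$ and its $\vartheta$ derivatives are $O(a^2)$, Wirtinger's inequality gives
\begin{equation}
|\partial_\vartheta^i\gamma(\vartheta,Q)|\le C_0\av{Q'^2}\le C_0A^2,\qquad i=0,1,2.
\label{gb}
\end{equation}
Therefore $0\le\bar W(\lambda)\le C_0|\lambda|A^2$, and $\bar W=0$ for $|\lambda|\le1/C_0$. It follows that $\cP_A$ is convex, $\cP_A(0)=0$, $\cP_A(D)\ge|D|/C_0$, and $\cP_A(D)=\infty$ for $|D|>C_0A^2$. Only $\lambda$ with the sign of $D$ matter in Eq.~(\ref{legendre}). Also, $W$ is Lipschitz in $\vartheta$ with constant $C_0|\lambda|A^2$, so for every $\chi$
\begin{equation}
\Big|\frac1N\sum_jW(\chi+\vartheta_j,\lambda)-\bar W(\lambda)\Big|\le C_1|\lambda|A^2/N.
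\label{riemann}
\end{equation}

\subsection*{Optimization of one carrier cycle}

We prove Proposition~\ref{p1}. A maximizer $Q$ exists, because $\cQ_A$ is compact in the uniform norm and $\av{Q'^2}$ is lower semicontinuous. Suppose that $Q\neq0$ has period $2\pi/i$ with $i\ge2$. Then $Q(s/i)\in\cQ_A$ has the same $\gamma$ and a smaller $\av{Q'^2}$, which is impossible.

Let $\mu=\lambda\av{\partial_ag(\vartheta,Q)}$, and let $V$ be a periodic solution of
\begin{equation}
2V'=\mu-\lambda\,\partial_ag(\vartheta,Q).
\label{costate}
\end{equation}
The allowed derivatives form the convex set $\mathcal C=\{\varphi:|\varphi|\le A,\ \av{\varphi}=0\}$. Integration by parts shows that the first variation toward $\varphi\in\mathcal C$ is $2\av{(V-Q')(\varphi-Q')}$. It cannot be positive, so $Q'$ is the $L^2$ projection of $V$ onto $\mathcal C$.

Let $\mathrm{sat}\,V$ denote $V$ clipped to $[-A,A]$. Choose the free additive constant in $V$ so that $\av{\mathrm{sat}\,V}=0$. Then $\mathrm{sat}\,V$ lies in $\mathcal C$ and is the projection of $V$ onto the larger set $\{|\varphi|\le A\}$. Hence $Q'=\mathrm{sat}\,V$.

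Put $H(V)=V^2$ for $|V|\le A$ and $H(V)=2A|V|-A^2$ otherwise. By Eq.~(\ref{costate}), $H(V)+\lambda g-\mu Q$ is a constant $\mathcal E$. Since $Q'^2=\min\{A^2,H(V)\}$, Eq.~(\ref{first}) follows.

Now take $\lambda g=k^2a^2$ with $k>1$, and $A=1$. A small sinusoid gives a positive value, so $Q\ne0$. Here $\mu=0$, so $Q'=\mathrm{sat}\,V$ and $V'=-k^2Q$. Orbits with $|V|\le1$ have period $2\pi/k<2\pi$ and are excluded.

Any other orbit, started at its maximum, follows $Q=\cos(ks)/(k\sin\beta)$ for some $\beta\in(0,\pi/2)$ until $Q'=-1$ at $ks=\beta$. It then falls linearly to zero in a time $\cot\beta/k$. By symmetry its period is $4(\beta+\cot\beta)/k$. This is strictly decreasing in $\beta$, so exactly one orbit has period $2\pi$, namely (\ref{clip}). Integrating over a quarter period gives
\begin{align*}
\frac\pi2X&=\frac{\beta\csc^2\beta+\cot\beta}{2k},\\
\frac\pi2Y&=\frac{\beta\csc^2\beta+\cot\beta}{2k^3}+\frac{\cot^3\beta}{3k^3}.
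\end{align*}
This proves Eqs.~(\ref{wirt}) and (\ref{XY}). Dividing Eq.~(\ref{wirt}) by $\kappa$ and letting $\kappa\to\infty$, we also get $\av{Q^2}\le\pi^2/12$ on $\cQ_1$.

\subsection*{The lower bound on the power}

For cycles $Q_0,\dots,Q_{N-1}\in\cQ_A$, define the response and the cost
\begin{equation}
\tilde G(\chi)=\frac1N\sum_j\gamma(\chi+\vartheta_j,Q_j),\quad \tilde p=\frac1N\sum_j\av{Q_j'^2}.
\label{tilde}
\end{equation}

\begin{lemma}\label{l1}
For every admissible force there are $Q_j\in\cQ_A$ with
\begin{equation*}
\tilde p\le P/\omega^2,\quad \sigma\le C(\tilde p+\eta),\quad \|G-\tilde G\|_{C^1}\le C\eta.
\end{equation*}
For a carrier train, the $Q_j$ are its own cycles and $\tilde p=P/\omega^2$.
\end{lemma}

\emph{Proof.} Let $\tau=T/N$. The mean of $u$ on the $j$th cell is $\bar u_j=m+[q(t_{j+1})-q(t_j)]/\tau$. On this cell, subtract from $q$ the linear function that makes its mean zero and its end values equal. The result has derivative $u-\bar u_j$. Multiply it by $I_0/(I_0+|\bar u_j|)$ and call the product $Q_j(\omega t)$.

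Then $Q_j\in\cQ_A$. Neither step increases the mean square of the force, so $\tilde p\le P/\omega^2$. The multiplication changes the charge by at most $\tau|\bar u_j|$. Hence, on the cell,
\begin{equation*}
|q-Q_j(\omega t)|\le|\bar q_j|+2|q(t_{j+1})-q(t_j)|+\tau|m|.
\end{equation*}
The average of the right side over $j$ is at most $C\ell$. Both functions are bounded, so Wirtinger's inequality gives $\av{q^2}\le\tilde p+C\ell$.

Since $|\dot q|\le2I_0$, we have $|r|\le T\ell+2I_0\tau^2$, and thus $\rho\le C\eta$. This bounds $\sigma$ and the first term of $G$. In the second term, replacing $q$ by $Q_j(\omega t)$ costs $O(\ell)$ in $C^1$. Replacing $\nu t$ by $\vartheta_j$ costs $O(A^2/N)$. \hfill$\square$

We now prove Theorem~\ref{t2}(a). Lemma~\ref{l1} gives $\sigma\le C|\Delta|$, so Theorem~\ref{t1} applies and $E\le C|\Delta|^{3/2}$. At a zero $\chi$ of $S$ we therefore have $|\tilde G(\chi)-\Delta|\le C\delta^{1/2}|\Delta|$. By the definition of $W$ and Eq.~(\ref{riemann}),
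\begin{equation}
\tilde p\ge\lambda\tilde G(\chi)-\bar W(\lambda)-C_1|\lambda|A^2/N
\label{weak}
\end{equation}
for all $\lambda$. If $\delta$ is small and $\lambda$ has the sign of $\Delta$, the right side is at least $\lambda(1-\epsilon)\Delta-\bar W(\lambda)$. Taking the supremum over $\lambda$ proves the claim.

\subsection*{Construction of an optimal train}

A \emph{mixed train} assigns to each cell a finitely supported probability distribution on $\cQ_A$. Its response and cost are the expectations of (\ref{tilde}). Mixed trains form a convex set.

\begin{lemma}\label{l2}
Suppose that $\lambda D-\bar W(\lambda)\le p$ for all $\lambda\ge0$. Then some mixed train has $\tilde G(0)\ge D-CA^2/N$ and $\tilde p\le p+A^2/N$.
\end{lemma}

\emph{Proof.} Let $\mathcal S$ be the convex set of pairs $(D',p')$ such that $D'\le\tilde G(0)$ and $p'\ge\tilde p$ for some mixed train. For $\lambda\ge0$,
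\begin{align*}
\sup_{\mathcal S}(\lambda D'-p')&=\frac1N\sum_jW(\vartheta_j,\lambda)\\
&\ge\lambda(D-C_1A^2/N)-p.
\end{align*}
So no line with normal $(\lambda,-1)$ strictly separates the point $(D-C_1A^2/N,p)$ from $\mathcal S$. The only other possible normal is $(1,0)$. Since $p'\ge0$ on $\mathcal S$, strict separation in that direction would persist for $(\lambda,-1)$ with large $\lambda$. Hence the point lies in the closure of $\mathcal S$. \hfill$\square$

To pass to true trains we use the Shapley-Folkman lemma \cite{starr}. It states that a point in the sum of the convex hulls of $N$ subsets of $\mathbb R^3$ is a sum of $N$ points of these hulls, of which at most three lie outside the original subsets. By Eq.~(\ref{gb}), one cell contributes $O(A^2/N)$ to $\tilde G$, $\tilde G'$ and $\tilde p$. So any three such values of a mixed train are reproduced by a carrier train to within $O(A^2/N)$.

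We prove Theorem~\ref{t2}(b) for $\Delta>0$. Put $p_1=\cP_A((1+\epsilon)\Delta)$. Since $p_1$ is finite, $\Delta\le C_0A^2$, and so $1/N\le C\delta$. Convexity and the bound $p_1\ge\Delta/C_0$ give $\cP_A((1+\epsilon/2)\Delta)\le p_1-c\Delta$. For small $\delta$, Lemma~\ref{l2} provides a mixed train with
\begin{equation}
\tilde G(0)\ge(1+\epsilon/3)\Delta,\qquad \tilde p\le p_1-c\Delta.
\label{step1}
\end{equation}

Stability requires a response that is not flat. Choose $L\in(0,T_0)$ that is not a period of $\zf$, and let $a^2=\Delta/C_0\le A^2$. Consider the auxiliary train with $Q_j=a\sin s$ for $\vartheta_j<L$ and $Q_j=0$ otherwise. Its cost is $O(\Delta)$, and its response is
\begin{equation*}
\frac{a^2}{4T_0}\int_0^L\zf(\chi+\vartheta)\,d\vartheta+O(a^3+a^2/N).
\end{equation*}
The range of this function has length at least $c\Delta$.

Mix the auxiliary train into the first one with a small fixed weight. The bounds (\ref{step1}) persist, with $\epsilon/4$ in place of $\epsilon/3$ and a smaller $c$. The auxiliary response is a fixed linear combination of the responses before and after mixing. So at least one of those two has a range of length at least $c\Delta$, and we keep the corresponding mixed train.

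Move to the right from the maximum of its response $\tilde G$. Within one period, $\tilde G$ drops by $c\Delta$ while staying above $\Delta$. The mean value theorem gives a point $\chi_0$ with $\tilde G(\chi_0)\ge\Delta$ and $\tilde G'(\chi_0)\le-c\Delta$. By Eq.~(\ref{gb}), $\tilde G(\chi_0)\le C_0M\Delta$. Now mix with the zero train, giving the present train the weight $\Delta/\tilde G(\chi_0)$. The result satisfies
\begin{equation*}
\tilde G(\chi_0)=\Delta,\quad \tilde G'(\chi_0)\le-c\Delta,\quad \tilde p\le p_1-c\Delta.
\end{equation*}

The Shapley-Folkman lemma yields a carrier train for which these three numbers change by $O(\delta\Delta)$. Its power is at most $\omega^2p_1$, and $|\tilde G''|\le C\Delta$ by Eq.~(\ref{gb}). Lemma~\ref{l1} and Theorem~\ref{t1} give
\begin{equation*}
\|S-T(\tilde G-\Delta)\|_{C^1}\le C\delta^{1/2}\Delta.
\end{equation*}
Thus $|S(\chi_0)|\le C\delta^{1/2}\Delta$, while $S'\le-c\Delta$ on an interval around $\chi_0$ whose length does not depend on $\delta$. For small $\delta$, $S$ has a zero there with $S'<0$. This is the required stable solution.

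For $\Delta<0$, apply the same construction to $-g$ and $|\Delta|$, and move to the left from the maximum.

\subsection*{The two amplitude regimes}

We prove Corollary~\ref{c1}. Put
\begin{equation*}
\cP_0(d)=\sup_\lambda\left[\lambda d-\av{w(\lambda\zf/2)}\right].
\end{equation*}
Taylor's formula and Proposition~\ref{p1} show that $\bar W(\lambda)$ differs from $A^2\av{w(\lambda\zf/2)}$ by at most $C|\lambda|A^3$. So, for $|d|>CA$, the number $A^{-2}\cP_A(dA^2)$ lies between $\cP_0(d-CA)$ and $\cP_0(d+CA)$.

Since $w(\kappa)\le(\pi^2/12)\max(\kappa,0)$, we have $\cP_0=\infty$ outside $[d_-,d_+]$. Every admissible force obeys $P\le\omega^2A^2\le C\omega^2|\Delta|$. Hence Theorem~\ref{t2}(a) excludes entrainment for such $d$.

The function $\lambda\mapsto\frac12\av{\zf Y(\lambda\zf/2)}$ is continuous by dominated convergence, and it tends to $d_\pm$ as $\lambda\to\pm\infty$. So for $d\in(d_-,d_+)$ the stated $\lambda$ exists. Put $\kappa=\lambda\zf/2$. For any $\lambda'$,
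\begin{equation*}
w(\lambda'\zf/2)\ge\tfrac12\lambda'\zf Y(\kappa)-X(\kappa),
\end{equation*}
with equality at $\lambda'=\lambda$. Averaging gives $\cP_0(d)=\av{X(\kappa)}$. Being convex and finite, $\cP_0$ is continuous on $(d_-,d_+)$. Theorem~\ref{t2} now yields Eq.~(\ref{small}). By Lemma~\ref{l1}, the train of cycles $AQ_\kappa$ has this limiting power and $G(0)/A^2\to d$.

For trains of harmonic cycles, inequality (\ref{weak}) holds with $w(\kappa)$ replaced by $\max(\kappa-1,0)/2$. By the equality case of Eq.~(\ref{wirt}), this is strictly smaller wherever $\kappa>1$. That set of phases has positive measure because $d\neq0$. So these trains need strictly more power.

We prove Corollary~\ref{c2} for $\Delta>0$; the other sign is the same with $-g$. If $\Lambda_+\le0$, then $\bar W=0$ for $\lambda\ge0$. So $\cP_A(D)=\infty$ for $D>0$, and Theorem~\ref{t2}(a) applies with every $M$.

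If $\Lambda_+>0$, then $\bar W(1/\Lambda_+)=0$, so $\cP_A(D)\ge D/\Lambda_+$. For $\lambda_1>1/\Lambda_+$, continuity in $\vartheta$ gives $\bar W(\lambda_1)>0$. By convexity, $\bar W(\lambda)\ge\lambda\bar W(\lambda_1)/\lambda_1$ for $\lambda\ge\lambda_1$. Hence $\cP_A(D)\le\lambda_1D$ for $0<D\le\bar W(\lambda_1)/\lambda_1$. Thus $\cP_A(D)/D\to1/\Lambda_+$ as $D\downarrow0$, and Theorem~\ref{t2} gives Eq.~(\ref{law}).

If $g\le0$ everywhere, then $\Lambda_+\le0$ for all $A$. If $g(\vartheta,a)>0$, take the function equal to $a$ on a small fraction $\theta$ of the period and to $-a\theta/(1-\theta)$ elsewhere. It has zero mean, and the average of $g$ over it is $\theta g(\vartheta,a)+O(\theta^2)>0$. A slightly smoothed version belongs to $\cQ_A$ for all large $A$.

\subsection*{The locking range of an ensemble}

We prove Theorem~\ref{t3}. The cycle and its asymptotic phase depend smoothly on $\Delta$. So the constants in Theorem~\ref{t1} are uniform over the family, and the extreme values of $G$ differ from those at $\Delta=0$ by $O(|\Delta|\sigma)$. Entrainment implies $|\Delta|\le C\sigma$, and in that range $E\le C\sigma^{3/2}$. By Lemma~\ref{l1}, the locking width is therefore
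\begin{equation*}
\max\tilde G-\min\tilde G+O(p^{3/2}+\eta).
\end{equation*}
Let $\chi$ be the shift from a minimum of $\tilde G$ to a maximum. Inequality (\ref{weak}), applied to $\gamma(\vartheta+\chi,Q)-\gamma(\vartheta,Q)$, bounds $\max\tilde G-\min\tilde G$ by $[p+\bar W_\chi(\lambda)]/\lambda+CA^2/N$ for every $\lambda>0$. This is the upper bound in Eq.~(\ref{width}).

Conversely, fix $\chi$ and let $D$ be the infimum over $\lambda$ in Eq.~(\ref{width}). Then $\lambda D-\bar W_\chi(\lambda)\le p$ for all $\lambda\ge0$. Lemma~\ref{l2}, applied to the same difference, and the Shapley-Folkman lemma give a carrier train with
\begin{equation*}
\tilde G(\chi)-\tilde G(0)\ge D-CA^2/N,\qquad \tilde p\le p+CA^2/N.
\end{equation*}
Set its cycles to zero one at a time until $\tilde p\le p$. The cost removed is $O(A^2/N)$, so by Eq.~(\ref{gb}) the response changes by $O(A^2/N)$. This proves the lower bound.

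\end{document}
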